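\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{Thm}{Theorem*}
\newtheorem*{Def}{Definition*}

\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Com}{\mathrm{Com}\,}
\newcommand{\mmod}{\mathrm{mod}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Covariant functionals on compact operators and the uniqueness of the noncommutative residue}
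\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to Connes' trace theorem. On a closed connected manifold of dimension $d\ge2$, every diffeomorphism invariant linear functional on the operators of order $-d$ is the restriction of a unique trace on the weak trace class. No continuity, locality or symbol is assumed. The operators may be the non-classical pseudo-differential operators, the modulated operators of Kalton, Lord, Potapov and Sukochev, or all bounded maps $H^{-d/2}\to H^{d/2}$. Invariance under a fixed finite set of diffeomorphisms suffices. As corollaries we extend Wodzicki's uniqueness theorem to non-classical operators, identify the traces on every quasi-Banach operator ideal with invariant functionals on pseudo-differential operators, and decide when two Laplacians can be cut and reassembled into one another.

\medskip\noindent{\it Keywords:} noncommutative residue, Connes' trace theorem, singular trace, commutator subspace, Banach--Ruziewicz problem, spectral gap.

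\medskip\noindent{\it 2020 MSC:} 47B10, 58B34, 58J42, 22D55
\end{abstract}

\section{Introduction}

The trace theorem of A.~Connes, \cite{C}, in the form proved by Kalton, Lord, Potapov and Sukochev, \cite[Corollary 7.22]{KLPS}, is the identity
\[
\tau(P)=\frac1{d(2\pi)^d}\,\mathrm{Res}_W(P).
\]
Here $P$ is a classical pseudo-differential operator of order $-d$ on a closed $d$-dimensional manifold $X$, $\mathrm{Res}_W$ is the noncommutative residue, and $\tau$ is any normalised trace on the ideal $\cL_{1,\infty}$ of operators with singular values $O(n^{-1})$. The right hand side is canonical for an independent reason. If $X$ is connected and $d\ge2$, as we assume throughout, the residue is up to a factor the only trace on the algebra of classical operators, \cite{W}, \cite{G}.

These two theorems have been a pair only for classical operators. The trace theorem was extended in \cite{KLPS} to all pseudo-differential operators of order $-d$, and further to the modulated operators, which need not be local. It was also shown there that uniqueness is lost, since different traces on $\cL_{1,\infty}$ can disagree on a pseudo-differential operator. This leaves the problem of finding all the residues of non-classical operators.

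The least one can ask of a residue is independence of coordinates. A diffeomorphism $\phi$ of $X$ acts on $L_2(X)$ by a unitary $U_\phi$, and on operators by $\phi\cdot T:=U_\phi TU_\phi^*$.

\begin{Def}
A linear functional $f$ on a space of operators on $L_2(X)$ is \emph{covariant} if $f(\phi\cdot T)=f(T)$ for every $T$ and every diffeomorphism $\phi$.
\end{Def}

A trace is invariant under all unitaries, and the $U_\phi$ are very special unitaries. One would therefore expect far more covariant functionals than traces. We show that there are no others. In the first two statements $\cE$ is any one of the following subspaces of $\cL_{1,\infty}$:
\begin{enumerate}[(a)]
\item the pseudo-differential operators $\Psi^{-d}$ of order $-d$ and type $(1,0)$;
\item the Hodge--Laplacian modulated operators of \cite{KLPS};
\item all bounded operators from $H^{-d/2}(X)$ to $H^{d/2}(X)$.
\end{enumerate}

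\begin{Thm}[Converse trace theorem]
A linear functional on $\cE$ is covariant iff it is the restriction of a trace $\tau$ on $\cL_{1,\infty}$. It is invariant under the volume preserving diffeomorphisms iff it has the form
\[
T\mapsto\tau(T)+c\,(T1,1)
\]
for a trace $\tau$ and a constant $c$. Both $\tau$ and $c$ are unique.
\end{Thm}

This is Theorem~\ref{functionals} below. No continuity or positivity is assumed. In particular, a linear invariant of an operator of order $-d$ that does not depend on coordinates depends only on the eigenvalues of the operator.

The space (c) is the span of the operators $T$ with $0\le T\le(1-\Delta)^{-d/2}$, so it is the analogue of $L_\infty$ in Connes' integration theory. Theorem* 1 is then the analogue of the solution of the Banach--Ruziewicz problem by Margulis, Sullivan and Drinfeld, \cite{M}, \cite{Su}, \cite{Dr}, which characterises the Lebesgue integral on a sphere by rotation invariance. The covariant noncommutative integrals are exactly the singular traces.

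We obtain Theorem* 1 from a spectral criterion, contained in Theorem~\ref{main}.

\begin{Thm}
There are diffeomorphisms $\phi_1,\dots,\phi_N$, depending only on $X$, such that for $T\in\cE$ the equation
\[
T=\sum_{i=1}^N(T_i-\phi_i\cdot T_i)
\]
has a solution $T_1,\dots,T_N\in\cE$ iff the eigenvalues of $T$, in order of decreasing modulus, satisfy $\sum_{j=1}^n\lambda_j(T)=O(1)$.
\end{Thm}

By the theory of commutator subspaces, \cite{DFWW}, \cite{K}, the eigenvalue condition says that $T$ is a sum of commutators with \emph{some} bounded operators. Theorem* 2 says that finitely many fixed changes of coordinates can do the work of all bounded operators.

Let us describe the proof. A partition of unity moves $T$ into one chart. Averaging over the volume preserving affine maps against a smooth density then turns $T$, however rough and non-local, into a pseudo-differential operator. A discontinuous functional need not commute with such an average. The key step is to write the difference between $T$ and its average as a \emph{finite} sum of terms $S-\gamma\cdot S$. We do this with the local spectral gap of $SL_2(\mathbb Q)$ in $SL_2(\R)$, \cite{BY}, \cite{BISG}, extended to operator-valued functions. For the pseudo-differential operator that remains, the equation becomes a divergence equation for the symbol, and the eigenvalue condition is its only obstruction.

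The method applies to every order. We prove the following corollaries.

\begin{Thm}[Wodzicki's theorem for non-classical operators]
A linear functional on $\Psi^{-d}$ vanishes on all commutators $[A,B]$ of pseudo-differential operators whose orders add up to at most $1-d$ iff it is the restriction of a trace on $\cL_{1,\infty}$.
\end{Thm}

This is Corollary~\ref{wodzicki}. The next statement combines Corollaries~\ref{orders} and~\ref{ideals}.

\begin{Thm}[Other orders and other ideals]
On $\Psi^{-m}$, and on the bounded operators $H^{-m/2}\to H^{m/2}$, the only covariant functional is zero if $0<m<d$. If $m>d$ the covariant functionals are the multiples of the canonical trace. For every quasi-Banach ideal $\cI$ of compact operators, the traces on $\cI$ correspond bijectively to the covariant functionals on a space $\Psi_\cI$ of pseudo-differential operators.
\end{Thm}

Call two positive operators \emph{congruent} if one can be turned into the other by finitely many moves $S\mapsto S-R+\phi\cdot R$ with $0\le R\le S$. A move cuts off a piece of $S$ and transports it by a diffeomorphism. Corollary~\ref{scissors} gives:

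\begin{Thm}[Scissors congruence]
For metrics $g_1,g_2$ on $X$, the operators $(1-\Delta_{g_i})^{-m/2}$ are always congruent if $0<m<d$. If $m=d$ they are congruent iff the volumes of $g_1$ and $g_2$ agree, and if $m>d$ iff their traces agree.
\end{Thm}

Earlier uniqueness theorems concern symbols with homogeneous or log-homogeneous expansions, \cite{W}, \cite{G}, \cite{L}, \cite{Po}, \cite{LN}. Invariance under changes of coordinates is also how Dixmier traces and continuous traces are evaluated on homogeneous principal symbols in \cite{C}, \cite{MSZ}, \cite{KSZ}. As far as we know, the results above are new for each of the classes (a)--(c). Several ideas in the proof come from elsewhere. Spectral gap was applied to discontinuous invariant functionals on function spaces in \cite{Ro}. Its transfer by Mazur maps appears in \cite{BFGM} and \cite{CPR}, and for the trace class in \cite{Tr}. That smooth vectors for a group action are pseudo-differential operators is the theme of \cite{Co} and \cite{Ta}.

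A restriction on the domain is necessary. On the whole of $\cL_{1,\infty}$ there are positive covariant functionals that are not traces, Proposition~\ref{whole}. We do not treat dimension one.

\section{Preliminaries}

We write $s_n(T)$ for the singular values of a compact operator, and $\lambda_n(T)$ for its eigenvalues, repeated with algebraic multiplicity and in order of decreasing modulus. The trace class and the Hilbert--Schmidt class are $\cL_1$ and $\cL_2$. For an ideal $\cI$, the space $\Com\cI$ is spanned by the commutators $[A,T]$ with $A$ bounded and $T\in\cI$. A trace is a linear functional on $\cI$ that vanishes on $\Com\cI$. Note that $T-UTU^*\in\Com\cI$ for $T\in\cI$ and $U$ unitary.

A \emph{weight} is a non-increasing function $w:[1,\infty)\to(0,\infty)$ that tends to zero and satisfies $w(t)\le Cw(2t)$. Replacing $w$ by a comparable weight, we assume that it is smooth and $|t^kw^{(k)}(t)|\le C_kw(t)$. For $\xi\in\R^d$ put $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $w(\xi):=w(\langle\xi\rangle)$. There is $N_0$ such that
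\begin{equation}\label{peetre}
w(s)\le C(t/s)^{N_0}w(t)\quad(s\le t),\qquad w(\xi)\le C\langle\xi-\eta\rangle^{N_0}w(\eta).
\end{equation}
Let $\cI_w$ be the ideal of operators with $s_n(T)=O(w(n^{1/d}))$. The main example is $w(t)=t^{-d}$, for which $\cI_w=\cL_{1,\infty}$. The ideal $\cI_w$ is quasi-Banach, hence geometrically stable, \cite{K}. So \cite[Theorem 3.3]{KLPS} applies: for $S,T\in\cI_w$,
\begin{equation}\label{com}
S-T\in\Com\cI_w\iff\sum_{j=1}^n\big(\lambda_j(S)-\lambda_j(T)\big)=O\big(n\,w(n^{1/d})\big).
\end{equation}

On $\R^d$, or on a closed Riemannian manifold, set
\[
\Lambda:=(1-\Delta)^{1/2},\qquad V:=w(\Lambda),\qquad \Pi_j:=\chi_{[2^j,2^{j+1})}(\Lambda),\quad j\ge0.
\]
A bounded operator $T$ on $L_2(\R^d)$ with compactly supported kernel has the symbol $p(x,\xi):=e_{-\xi}(x)(Te_\xi)(x)$, where $e_\xi(x):=e^{ix\cdot\xi}$. Let $S(w)$ denote the symbols with
\[
|\partial_x^\alpha\partial_\xi^\beta p(x,\xi)|\le C_{\alpha\beta}\,w(\xi)\langle\xi\rangle^{-|\beta|}.
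\]

\begin{definition}\label{classes}
Define three classes of operators.
\begin{enumerate}[(i)]
\item $\Psi_w$ consists of the operators whose kernel is smooth off the diagonal and whose symbol, after localisation to any chart, lies in $S(w)$.
\item $\cO_w$ consists of the operators $V^{1/2}AV^{1/2}$ with $A$ bounded.
\item $\mmod$ consists of the operators with $\sup_j2^{jd/2}\|T\Pi_j\|_{\cL_2}<\infty$.
\end{enumerate}
From now on $\cE$ is one of these classes. If $\cE=\mmod$ it is understood that $w(t)=t^{-d}$.
\end{definition}

By \cite[Lemma 5.5]{KLPS}, $\mmod$ is the class of $\Lambda^{-d}$-modulated operators. On a closed manifold $\cE\subset\cI_w$. For $\cO_w$ this follows from Weyl's law, and for $\mmod$ it is \cite[Theorem 5.2(i)]{KLPS}. For $\Psi_w$ it follows from \eqref{incl} below.

An operator $A$ between two of our $L_2$ spaces is \emph{regular} if $\Lambda^sA\Lambda^{-s}$ is bounded for every $s\in\R$. Examples are multiplication by a smooth compactly supported function, a change of coordinates followed by such a multiplication, and the unitary induced by a diffeomorphism of a closed manifold or by an invertible affine map of $\R^d$. In the last case the bounds are uniform over compact sets of affine maps.

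\begin{lemma}\label{regular}
If $A$ is regular then $\|\Pi_jA\Pi_k\|\le C_N2^{-N|j-k|}$ for every $N$, and $V^aAV^{-a}$ is bounded for every $a\in\R$. The classes $\cO_w$ and $\mmod$ are stable under multiplication by regular operators on either side.
\end{lemma}
\begin{proof}
The first estimate is the definition with $s=\pm N$. By \eqref{peetre} the blocks of $V^aAV^{-a}$ satisfy the same kind of estimate, so this operator is bounded. This settles $\cO_w$. For $\mmod$ use $\|TA\Pi_k\|_{\cL_2}\le\sum_j\|T\Pi_j\|_{\cL_2}\|\Pi_jA\Pi_k\|$.
\end{proof}

Since $S^{-N_0}_{1,0}\subset S(w)\subset S^0_{1,0}$, the usual expansions for products and changes of variables, \cite[\S18.1]{H}, apply to $\Psi_w$. They show that $\Psi_w$ is stable under multiplication by smooth functions and conjugation by diffeomorphisms. They also show that $PV^{-1}$ and $V^{-1/2}PV^{-1/2}$ have order zero when $P\in\Psi_w$ has compactly supported kernel on $\R^d$. With Lemma~\ref{regular} we obtain, for closed manifolds and for compactly supported kernels,
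\begin{equation}\label{incl}
\Psi_w\subset\cE .
\end{equation}

\section{A theorem on operator-valued functions}

Let $G:=SL_2(\R)$. Let $\Omega\subset G$ be a relatively compact open neighbourhood of the identity, and normalise Haar measure so that $|\Omega|=1$. Functions on $\Omega$ are extended by zero. We use two published results. The first is \cite[Theorem A]{BISG} for the dense subgroup $SL_2(\mathbb Q)$.

\begin{theorem}[Boutonnet, Ioana and Salehi Golsefidy]\label{bisg}
There are a finite set $\Sigma\subset G$ and a constant $C$ such that
\[
\|u\|_{L_2(\Omega)}\le C\sum_{\gamma\in\Sigma}\|u(\gamma^{-1}\,\cdot)-u\|_{L_2(\Omega)}
\]
for all $u\in L_2(G)$ with $\int_\Omega u=0$.
\end{theorem}

The second is a case of the main theorem of \cite{R}.

\begin{theorem}[Ricard]\label{ricard}
Let $\mathcal N$ be a semifinite von Neumann algebra. Define $M:L_1(\mathcal N)\to L_2(\mathcal N)$ by $M(a):=v|a|^{1/2}$, where $a=v|a|$ is the polar decomposition. On bounded sets $M$ is H\"older of exponent $1/2$, and its inverse $b\mapsto b|b|$ is Lipschitz.
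\end{theorem}

Let $\cH$ be a separable Hilbert space. We write $L_\infty(\Omega;\mathcal B(\cH))$ for the weakly measurable essentially bounded functions. This is a semifinite von Neumann algebra, with predual $L_1(\Omega;\cL_1)$ and with $L_2$ space $L_2(\Omega;\cL_2)$.

\begin{theorem}\label{solve}
Let $\mathcal Y$ be either $L_2(\Omega;\cH)$ or $L_\infty(\Omega;\mathcal B(\cH))$. For every $f\in\mathcal Y$ with $\int f=0$ there are $f_\gamma\in\mathcal Y$, $\gamma\in\Sigma$, such that $\|f_\gamma\|\le C\|f\|$ and
\begin{equation}\label{cobound}
f=\sum_{\gamma\in\Sigma}\big(f_\gamma(\gamma\,\cdot)-f_\gamma\big)\quad\text{a.e. on }G.
\end{equation}
The constant depends only on $\Omega$ and $\Sigma$.
\end{theorem}
\begin{proof}
For a function $u$ on $G$ put $\partial_\gamma u:=(u(\gamma^{-1}\cdot)-u)|_\Omega$ and $\bar u:=\int_\Omega u$. We claim that
\begin{equation}\label{poincare}
\|u-\bar u\|\le C\sum_{\gamma\in\Sigma}\|\partial_\gamma u\|
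\end{equation}
in the norm of $L_2(\Omega;\cH)$ and in the norm of $L_1(\Omega;\cL_1)$. Only the values of $u$ on the relatively compact set $\Omega\cup\Sigma^{-1}\Omega$ enter. Subtracting a constant there, we may assume $\bar u=0$. The Hilbert space case follows by squaring the inequality of Theorem~\ref{bisg} and summing over coordinates.

In the trace class case assume that $\|u\|_{L_1(\Omega;\cL_1)}=1$ and that $\delta:=\sum_\gamma\|\partial_\gamma u\|\le1$. We must bound $\delta$ from below. The restrictions to $\Omega$ of $u$ and $u(\gamma^{-1}\cdot)$ have norm at most $2$. Put $v(g):=M(u(g))$. By Theorem~\ref{ricard},
\[
\|\partial_\gamma v\|_{L_2(\Omega;\cL_2)}\le C\delta^{1/2}.
\]
By the Hilbert space case, $b:=\bar v$ satisfies $\|v-b\|_{L_2(\Omega;\cL_2)}\le C\delta^{1/2}$, and $\|b\|_{\cL_2}\le1$. Applying $M^{-1}$ gives
\[
\big\|u-b|b|\big\|_{L_1(\Omega;\cL_1)}\le C\delta^{1/2}.
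\]
Since $\bar u=0$, integration gives $\|b|b|\|_{\cL_1}\le C\delta^{1/2}$. Hence $1\le2C\delta^{1/2}$, and \eqref{poincare} is proved.

Now let $\langle\cdot,\cdot\rangle$ be the inner product of $\cH$ or the trace pairing, according to the case. As $\int f=0$, we have $\int\langle f,u\rangle=\int_\Omega\langle f,u-\bar u\rangle$. By \eqref{poincare} this is a bounded functional of the tuple $(\partial_\gamma u)_\gamma$, of norm at most $C\|f\|$. The Hahn--Banach theorem provides $f_\gamma\in\mathcal Y$, with the stated bound, such that
\[
\int\langle f,u\rangle=\sum_\gamma\int_\Omega\langle f_\gamma,\partial_\gamma u\rangle=\sum_\gamma\int\langle f_\gamma(\gamma\,\cdot)-f_\gamma,u\rangle
\]
for every $u$. This is \eqref{cobound}.
\end{proof}

\section{Applications to operators on $\R^d$}

Let $\cG$ be the group of affine maps $gx=Ax+b$ of $\R^d$ with $\det A=1$. Its Lie algebra $\mathfrak g$ consists of the divergence free affine vector fields. Put $U_gu:=u\circ g^{-1}$ and $g\cdot T:=U_gTU_g^*$. If $T$ has symbol $p$, then $g\cdot T$ has symbol
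\begin{equation}\label{action}
p(g^{-1}x,A^t\xi).
\end{equation}

\begin{notation}
Let $B_R$ be the closed ball of radius $R$. We write $\cE_R$ and $\Psi_{w,R}$ for the operators of class $\cE$ and $\Psi_w$ whose kernel is supported in $B_R\times B_R$. Throughout, $R'$ denotes a radius that depends only on $R$ and $d$, and it may increase from line to line.
\end{notation}

Transferring to a large torus by Lemma~\ref{regular} shows that $\cE_R\subset\cI_w$. The functional $\iota(T):=(T1,1)$ is well defined on compactly supported operators, and it is $\cG$-invariant.

Embed $G$ in $\cG$ by letting it act linearly on a pair of coordinates, and conjugate these embeddings by the translations through the standard basis vectors. This gives homomorphisms $\rho_1,\dots,\rho_r:G\to\cG$. Their Lie algebras contain $x_i\partial_j$, $(x_i-1)\partial_j$ and $x_i\partial_i-x_j\partial_j$ for $i\ne j$, so they span $\mathfrak g$. Fix $\Omega$ so small that
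\begin{equation}\label{submersion}
(g_1,\dots,g_r)\mapsto\rho_r(g_r)\cdots\rho_1(g_1)
\end{equation}
is a submersion on $(\Omega\Omega^{-1})^r$. Take $\Sigma$ from Theorem~\ref{bisg}, and put $\Sigma_0:=\bigcup_i\rho_i(\Sigma^{-1})$. We write $S\sim T$ if
\[
S-T=\sum_{\gamma\in\Sigma_0}(T_\gamma-\gamma\cdot T_\gamma),\qquad T_\gamma\in\cE_{R'} .
\]
The finite set $\Sigma_0$ depends only on $d$. The aim of this section is the following theorem.

\begin{theorem}\label{local}
Let $T\in\cE_R$. Then:
\begin{enumerate}[(i)]
\item $T\sim P$ for some $P\in\Psi_{w,R'}$;
\item if $T\in\Com\cI_w$ and $\iota(T)=0$, then $T\sim0$.
\end{enumerate}
\end{theorem}

\subsection{Averages of operators}

For a function $\mu$ on $\cG$ write $\mu\star T:=\int\mu(g)\,g\cdot T\,dg$, as a weak integral. When an embedding $\rho_i$ is fixed we use the same notation for $G$. The link with Theorem~\ref{solve} is that \eqref{cobound}, for operator-valued functions, implies
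\begin{equation}\label{link}
\int_G g\cdot f(g)\,dg=\sum_{\gamma\in\Sigma}(\gamma^{-1}\cdot T_\gamma-T_\gamma),\qquad T_\gamma:=\int_\Omega g\cdot f_\gamma(g)\,dg .
\end{equation}

\begin{lemma}\label{average}
There is $\mu\in C_c^\infty(\cG)$, depending only on $d$, such that $T\sim\mu\star T$ for all $T\in\cE_R$, when $\cE$ is $\cO_w$ or $\mmod$.
\end{lemma}
\begin{proof}
Fix an embedding $\rho_i$ and a function $h\in C_c^\infty(\Omega)$ with $\int h=1$. Set
\[
T':=\int h(g)\,g^{-1}\cdot T\,dg,\qquad f(g):=h(g)\,(g^{-1}\cdot T-T').
\]
Then $\int f=0$ and
\[
\int g\cdot f(g)\,dg=T-\nu\star T,\qquad \nu(g):=\int h(gg')h(g')\,dg' .
\]
Here $\nu\in C_c^\infty(\Omega\Omega^{-1})$. By Lemma~\ref{regular}, the values of $f$ form a bounded subset of $\cE_{R'}$.

If $\cE=\cO_w$, apply the $L_\infty$ case of Theorem~\ref{solve} to $V^{-1/2}fV^{-1/2}$. This solves \eqref{cobound} with $V^{-1/2}f_\gamma V^{-1/2}$ essentially bounded.

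If $\cE=\mmod$, apply the $L_2$ case to each function $f\Pi_j$, which takes values in the Hilbert space $\cL_2\Pi_j$, and add the solutions. This solves \eqref{cobound} with
\[
\sup_j2^{jd/2}\|f_\gamma\Pi_j\|_{L_2(\Omega;\cL_2)}<\infty .
\]

Choose $\chi\in C_c^\infty(\R^d)$, depending only on $R$ and $d$, with $\chi f(g)\chi=f(g)$ for all $g$. Then $\chi f_\gamma\chi$ also solves \eqref{cobound}. Define $T_\gamma$ by \eqref{link} with this solution. Its kernel is supported in a ball of controlled radius. In the first case $T_\gamma\in\cO_w$ by Lemma~\ref{regular}. In the second case the same lemma gives
\[
\|T_\gamma\Pi_k\|_{\cL_2}\le C\sum_j2^{-d|j-k|}\int_\Omega\|f_\gamma(g)\Pi_j\|_{\cL_2}\,dg\le C2^{-kd/2}.
\]
So $T_\gamma\in\cE_{R'}$ in both cases, and $T\sim\nu\star T$.

Apply this to $\rho_1,\dots,\rho_r$ in turn. The result is $T\sim\mu\star T$, where $\mu$ is the image of $\nu^{\otimes r}$ under \eqref{submersion}. The image of a smooth compactly supported density under a submersion is smooth.
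\end{proof}

\begin{lemma}\label{smooth}
For $T$ and $\mu$ as in Lemma~\ref{average}, $\mu\star T\in\Psi_{w,R'}$.
\end{lemma}
\begin{proof}
Let $p$ be the symbol of $T$. We first show that, for some $N$,
\begin{equation}\label{shell}
\int_{t\le|\eta|\le2t}\|p(\cdot,\eta)\|_{H^{-N}}\,d\eta\le Ct^dw(t),\qquad t\ge1.
\end{equation}
If $T\in\mmod$, Plancherel's theorem gives $\int_{t\le|\eta|\le2t}\|p(\cdot,\eta)\|_{L_2}^2\,d\eta\le Ct^{-d}$. Then \eqref{shell} follows from the Cauchy--Schwarz inequality. If $T\in\cO_w$, let $\chi\in C_c^\infty$ equal $1$ on $B_R$. For a test function $\varphi$,
\[
\Big|\int p(y,\eta)\varphi(y)\,dy\Big|=|(T(\chi e_\eta),\bar\varphi e_\eta)|\le C\|V^{1/2}(\chi e_\eta)\|\,\|V^{1/2}(\bar\varphi e_\eta)\| .
\]
By \eqref{peetre} this is at most $Cw(\eta)\|\varphi\|_{H^N}$ for $N=N_0$, which gives \eqref{shell}.

By \eqref{action} and the substitution $b=x-Ay$, the symbol of $\mu\star T$ is
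\[
q(x,\xi)=\int_{SL_d(\R)}\int_{\R^d}\mu(A,x-Ay)\,p(y,A^t\xi)\,dy\,dA .
\]
It is smooth, because $\eta\mapsto p(\cdot,\eta)$ is a smooth $L_2$-valued function. The matrices $A$ range over a compact set. The map $A\mapsto A^t\xi$ is a submersion onto $\R^d\setminus\{0\}$, uniformly for $|\xi|=1$. So for any $\xi\ne0$ the image of Haar measure on that compact set is at most $C|\xi|^{-d}d\eta$, and it is supported where $|\eta|$ is comparable to $|\xi|$. Therefore \eqref{shell} gives $|q(x,\xi)|\le Cw(\xi)$.

The action \eqref{action} is generated by the vector fields
\[
\partial_{x_j},\qquad (Ex)\cdot\partial_x-(E^t\xi)\cdot\partial_\xi\quad(\mathrm{tr}\,E=0).
\]
Applying one of them to $q$ replaces $\mu$ by one of its derivatives. Hence any product of them applied to $q$ is $O(w(\xi))$. As $d\ge2$, the vectors $E^t\xi$ span $\R^d$ when $\xi\ne0$. So for $x$ bounded and $|\xi|\ge1$, each field $|\xi|\partial_{\xi_j}$ is a combination of the fields above, with smooth coefficients homogeneous of degree zero in $\xi$. It follows that $q\in S(w)$.
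\end{proof}

By \eqref{action}, for $Q\in\Psi_{w,R}$ the map $g\mapsto g\cdot Q$ is smooth for the seminorms of $S(w)$. For $Z\in\mathfrak g$ put $Z\cdot Q:=\frac d{dt}\exp(tZ)\cdot Q|_{t=0}$. This belongs to $\Psi_{w,R}$.

\begin{lemma}\label{derivative}
If $Q\in\Psi_{w,R}$ and $Z\in\mathfrak g$, then $Z\cdot Q\sim0$, with all $T_\gamma\in\Psi_{w,R'}$.
\end{lemma}
\begin{proof}
By linearity we may assume that $Z$ is in the Lie algebra of one $\rho_i(G)$. Let $D$ be a high power of a left invariant Laplacian on $G$. Cutting off a parametrix gives $\delta_e=Df_1+f_2$ with $f_1,f_2\in C_c^1(\Omega)$. Pair this identity with $g\mapsto g\cdot Q$. Since $D$ is left invariant and formally self-adjoint,
\[
Q=f_1\star Q_1+f_2\star Q,\qquad Q_1:=D(g\cdot Q)|_{g=e}\in\Psi_{w,R}.
\]
Consequently $Z\cdot Q=f_1'\star Q_1+f_2'\star Q$, where $f'(g):=\frac d{dt}f(\exp(-tZ)g)|_{t=0}$.

The functions $f_1'$ and $f_2'$ are continuous, are supported in $\Omega$, and have integral zero. Apply Theorem~\ref{solve} with $\cH=\mathbb C$ to each of them, and then \eqref{link}. The resulting operators $T_\gamma$ have the form $f_\gamma\star Q_1$ or $f_\gamma\star Q$ with $f_\gamma\in L_2(\Omega)$. They lie in $\Psi_{w,R'}$, since the orbits of $Q_1$ and $Q$ over $\Omega$ are bounded in every seminorm.
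\end{proof}

\subsection{The divergence equation for symbols}

Let $P\in\Psi_{w,R}$ have symbol $p$ and kernel $K$. Put $k(x,z):=K(x,x-z)$, so that $p$ is the Fourier transform of $k$ in $z$. The distribution $k_0(z):=\int k(x,z)\,dx$ is supported in $B_{2R}$, and its Fourier transform is
\[
q(\xi):=\int p(x,\xi)\,dx\in S(w).
\]
Note that $q(0)=\iota(P)$. Fix a smooth $\psi$ with $\chi_{B_1}\le\psi\le\chi_{B_2}$, and define
\[
a(t):=\int\psi(\xi/t)\,q(\xi)\,d\xi,\qquad t\ge1 .
\]
For $w(t)=t^{-d}$ the next lemma follows from \cite[Theorem 6.23]{KLPS}. For general $w$ we use finite rank approximations, in the manner of Pietsch, \cite{Pi}.

\begin{lemma}\label{necessary}
If $P\in\Com\cI_w$, then $a(t)=O(t^dw(t))$.
\end{lemma}
\begin{proof}
Call $(S_t)_{t\ge1}$ an approximation of $S$ if $S_t$ has rank $O(t^d)$ and $\|S-S_t\|=O(w(t))$. Every $S\in\cI_w$ has one, and the traces of two approximations of $S$ differ by $O(t^dw(t))$. A sum $\sum_i[A_i,S_i]$ has the approximation $\sum_i[A_i,S_{i,t}]$, of trace zero. Hence $\Tr P_t=O(t^dw(t))$ for every approximation of $P$.

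Regard the cube $(-\pi R,\pi R)^d$ as a torus $\mathbb T$. Its orthonormal basis consists of the restrictions $u_m$ of $(2\pi R)^{-d/2}e_m$, for $m\in R^{-1}\mathbb Z^d$. Define
\[
P_t:=\sum_m\psi(m/t)\,(\,\cdot\,,u_m)\,Pu_m .
\]
Since $PV^{-1}$ is bounded, Lemma~\ref{regular} shows that $Pw(\Lambda_{\mathbb T})^{-1}$ is bounded. So $(P_t)$ is an approximation of $P$. Let $\check\psi_t$ be the inverse Fourier transform of $\psi(\cdot/t)$. By Poisson summation,
\[
\Tr P_t=(2\pi R)^{-d}\sum_m\psi(m/t)q(m)=\sum_{n\in\mathbb Z^d}(k_0*\check\psi_t)(2\pi Rn).
\]
The term $n=0$ equals $(2\pi)^{-d}a(t)$. The other terms add up to $O(t^{-N})$ for every $N$, because $k_0$ is supported in $B_{2R}$. By \eqref{peetre} this error is $O(t^dw(t))$.
\end{proof}

We shall use the Poincar\'e lemma with compact supports in the following form. On a connected open set, $\dv$ has a continuous linear right inverse on the smooth functions of integral zero supported in a given compact subset. The vector fields it produces are supported in a fixed larger compact subset.

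\begin{lemma}\label{divergence}
If $a(t)=O(t^dw(t))$ and $\iota(P)=0$, then $P$ is a finite sum of operators $Z\cdot Q$ with $Z\in\mathfrak g$ and $Q\in\Psi_{w,R'}$.
\end{lemma}
\begin{proof}
Let $E$ run through a basis of the traceless matrices, and put $L_E:=(Ez)\cdot\partial_z$. Up to sign, $\mathfrak g$ acts on the kernels $k(x,z)$ by $\partial_{x_j}$ and by $(Ex)\cdot\partial_x+L_E$.

Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$. By the Poincar\'e lemma in $x$, the kernel $k(x,z)-\chi(x)k_0(z)$ is a sum of $x$-derivatives of kernels from $\Psi_{w,R'}$. Also $(Ex)\cdot\partial_x\chi=\dv(\chi Ex)$. It is therefore enough to prove that
\begin{equation}\label{goal}
k_0=\sum_EL_Ek_E,\qquad \mathrm{supp}\,k_E\subset B_{R'},\quad \hat k_E\in S(w).
\end{equation}

We begin with the high frequencies. Choose $\beta\in C_c^\infty(1<|\xi|<2)$ with $\int\beta=1$. For $j\ge0$ set $\psi_j:=\psi(\cdot/2^j)$, $\beta_j:=2^{-jd}\beta(\cdot/2^j)$ and
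\[
q_j:=(\psi_{j+1}-\psi_j)q-a(2^{j+1})\beta_{j+1}+a(2^j)\beta_j,\qquad q_{-1}:=\psi q-a(1)\beta .
\]
Then $q=\sum_{j\ge-1}q_j$, and every $q_j$ has integral zero. By the hypothesis on $a$, the functions $q_j(2^j\,\cdot)/w(2^j)$, $j\ge0$, form a bounded set of smooth functions supported in $1\le|\xi|\le4$.

The annulus $1/2<|\xi|<8$ is connected. Apply the Poincar\'e lemma there, rescale, and sum over $j\ge0$. We obtain $q-q_{-1}=\dv v$, where $v$ vanishes near the origin and the components of $v/\langle\xi\rangle$ are in $S(w)$. Since the vectors $E^t\xi$ span $\R^d$, we can write $v=\sum_Eq_E\,E^t\xi$ with $q_E\in S(w)$. Thus
\[
q-q_{-1}=\sum_E(E^t\xi)\cdot\partial_\xi q_E .
\]
Taking inverse Fourier transforms gives $k_0=\check q_{-1}+\sum_EL_E\kappa_E$, where $\hat\kappa_E=-q_E$. Each $\kappa_E$ is smooth away from the origin.

Let $\theta\in C_c^\infty(B_1)$ equal $1$ near the origin. By \eqref{peetre}, the Fourier transform of $\theta\kappa_E$ is in $S(w)$. The remainder
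\[
f:=k_0-\sum_EL_E(\theta\kappa_E)=\check q_{-1}+\sum_EL_E\big((1-\theta)\kappa_E\big)
\]
is smooth and supported in $B_{2R+1}$. Moreover $f(0)=(2\pi)^{-d}\int q_{-1}=0$ and $\int f=q(0)=0$.

It remains to treat $f$. Write $f=\dv u$ with $u$ a smooth vector field supported in $B_{R'}$. Subtracting a compactly supported divergence free field, we may assume $u(0)=0$. The derivative $E_0$ of $u$ at the origin is traceless, because $f(0)=0$. By Taylor's formula, $u-\theta E_0z$ is a combination of the fields $z_iz_l\partial_j$ with coefficients in $C_c^\infty(B_{R'})$.

Each of these fields is a polynomial combination of traceless linear fields. This is evident if $i\ne j$ or $l\ne j$. In the remaining case, for any $i\ne j$,
\[
z_j^2\partial_j=z_j(z_j\partial_j-z_i\partial_i)+z_i(z_j\partial_i).
\]
So $u=\sum_Eu_E\,Ez$ with $u_E\in C_c^\infty(B_{R'})$, and $f=\sum_EL_Eu_E$. Now \eqref{goal} holds with $k_E:=\theta\kappa_E+u_E$.
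\end{proof}

\subsection{Proof of Theorem~\ref{local}}

\begin{proof}
(i) If $\cE=\Psi_w$ take $P=T$. Otherwise take $P=\mu\star T$ and apply Lemmas~\ref{average} and~\ref{smooth}.

(ii) The relation $T\sim P$ implies $T-P\in\Com\cI_w$ and $\iota(T)=\iota(P)$. So $P\in\Com\cI_w$ and $\iota(P)=0$. By Lemmas~\ref{necessary} and~\ref{divergence}, $P$ is a sum of operators $Z\cdot Q$. By Lemma~\ref{derivative} and \eqref{incl}, $P\sim0$.
\end{proof}

\section{Closed Riemannian manifolds}

\begin{notation}
Now $X$ is a closed connected Riemannian manifold of dimension $d\ge2$, not necessarily orientable. The classes $\cE$ and the ideals $\cI_w$ consist of operators on $L_2(X)$. For a diffeomorphism $\phi$ we set $U_\phi u:=J_\phi^{1/2}\,u\circ\phi^{-1}$, where $J_\phi$ is the density of $\phi_*\mathrm{vol}$ with respect to $\mathrm{vol}$. Again $\iota(T):=(T1,1)$.
\end{notation}

For a finite set $\Phi$ of diffeomorphisms, let $\partial_\Phi\cE$ be the space of sums
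\[
\sum_{\phi\in\Phi}(T_\phi-\phi\cdot T_\phi),\qquad T_\phi\in\cE .
\]
Let $\mathcal D$ be the group generated by the flows of divergence free vector fields. Fix a diffeomorphism $\phi_0$ that is the time one map of a vector field and does not preserve volume.

\begin{theorem}\label{main}
There is a finite set $\Phi\subset\mathcal D$, independent of $w$ and $\cE$, such that:
\begin{enumerate}[(i)]
\item $\cE=\Psi_w+\partial_\Phi\cE$;
\item $\partial_\Phi\cE=\{T\in\cE\cap\Com\cI_w:\ \iota(T)=0\}$;
\item $\partial_{\Phi\cup\{\phi_0\}}\cE=\cE\cap\Com\cI_w=\{T\in\cE:\ \sum_{j=1}^n\lambda_j(T)=O(n\,w(n^{1/d}))\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R_0\ge1$ be the radius $R'$ provided by Theorem~\ref{local} for $R=1$. A divergence free field $Z$ on $\R^d$ corresponds to an exact form $d\alpha$ of degree $d-1$. Replacing $\alpha$ by $\theta\alpha$, for a cut-off function $\theta$, gives a compactly supported divergence free field that equals $Z$ on any prescribed ball. Each $\gamma\in\Sigma_0$ is a product of exponentials of elements of $\mathfrak g$. Hence $\gamma$ agrees on $B_{R_0}$ with a product $\tilde\gamma$ of time one maps of compactly supported divergence free fields. Choose $R_1>R_0$ so that all these fields are supported in the interior of $B_{R_1}$.

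Every point of $X$ has coordinates in which the volume is Lebesgue measure: replace the first coordinate of any chart by a primitive of the density. Rescaling such a chart gives an embedding $\kappa:B_{R_1}\to X$ with constant Jacobian. Let $W:L_2(B_{R_1})\to L_2(X)$ be the induced isometry. Let $\phi_\gamma\in\mathcal D$ be $\kappa\tilde\gamma\kappa^{-1}$, extended by the identity. Then
\begin{equation}\label{intertwine}
W(\gamma\cdot S)W^*=\phi_\gamma\cdot(WSW^*),\qquad S\in\cE_{R_0}.
\end{equation}
By Lemma~\ref{regular} and the coordinate invariance of $\Psi_w$, the map $S\mapsto WSW^*$ identifies $\cE_{R_0}$ with the operators in $\cE$ supported in $\kappa(B_{R_0})$. It multiplies $\iota$ by a positive constant. It preserves the non-zero eigenvalues, so by \eqref{com} it preserves membership of $\Com\cI_w$ in both directions.

Next we move an arbitrary operator into this chart. Let $O$ be the interior of $\kappa(B_1)$. Cutting off constant fields as above shows that the elements of $\mathcal D$ supported in a connected open set have open orbits there, so they act transitively on it. The complement of a point in $X$ is connected. Therefore any two points of $X$ can be moved into $O$ by one element of $\mathcal D$. By compactness, there is a finite set $\Phi_1\subset\mathcal D$ such that the sets $\phi^{-1}O\times\phi^{-1}O$, $\phi\in\Phi_1$, cover $X\times X$.

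Take a smooth partition of unity $\{\chi_i\}$ with sufficiently small supports. For each pair $i,j$ some $\phi_{ij}\in\Phi_1$ then maps the supports of both $\chi_i$ and $\chi_j$ into $O$. For $T\in\cE$ we have
\[
\sum_{i,j}\phi_{ij}\cdot(\chi_iT\chi_j)=WSW^*\ \text{ with } S\in\cE_1,\qquad T-WSW^*\in\partial_{\Phi_1}\cE .
\]
Put $\Phi:=\Phi_1\cup\{\phi_\gamma:\gamma\in\Sigma_0\}$.

(i) Apply Theorem~\ref{local}(i) to $S$ and use \eqref{intertwine}.

(ii) Elements of $\partial_\Phi\cE$ lie in $\Com\cI_w$, and $\iota$ vanishes on them since $U_\phi1=1$ for $\phi\in\mathcal D$. Conversely, let $T\in\cE\cap\Com\cI_w$ and $\iota(T)=0$. Then $S$ has the same two properties, so Theorem~\ref{local}(ii) and \eqref{intertwine} give $T\in\partial_\Phi\cE$.

(iii) Let $\Pi\in\Psi_w$ be the projection onto the constants, and put $S_0:=\Pi-\phi_0\cdot\Pi$. As $U_{\phi_0}1$ is not constant,
\[
\iota(S_0)=\|1\|^2-\|1\|^{-2}|(U_{\phi_0}1,1)|^2>0 .
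\]
By (ii), $\cE\cap\Com\cI_w=\partial_\Phi\cE\oplus\mathbb CS_0$. This proves the first equality. The second is \eqref{com}.
\end{proof}

\subsection{Covariant functionals}

\begin{theorem}[Converse trace theorem]\label{functionals}
Let $f$ be a linear functional on $\cE$.
\begin{enumerate}[(i)]
\item If $f$ is invariant under $\Phi$, there are a unique trace $\tau$ on $\cI_w$ and a unique constant $c$ such that $f=\tau|_\cE+c\,\iota$. Every functional of this form is invariant under all volume preserving diffeomorphisms.
\item The functional $f$ is covariant iff it is invariant under $\Phi\cup\{\phi_0\}$, and this holds iff $f=\tau|_\cE$ for a trace $\tau$.
\item If $\cE=\cO_w$ and $f=\tau|_\cE$ is positive, then $\tau$ is positive.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S\in\cI_w$ be positive. Let $D_S$ be diagonal in an ordered eigenbasis of $\Lambda$, with entries $s_n(S)$. By Weyl's law $0\le D_S\le CV$, so $D_S\in\cO_w$. By \eqref{com}, $S-D_S\in\Com\cI_w$. Positive operators span $\cI_w$, so Theorem~\ref{main}(i) for the class $\cO_w$ gives $\cI_w=\Psi_w+\Com\cI_w$. In view of \eqref{incl}, the inclusion of $\cE$ induces an isomorphism
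\begin{equation}\label{iso}
\cE/(\cE\cap\Com\cI_w)\cong\cI_w/\Com\cI_w .
\end{equation}

If $f$ is invariant under $\Phi$, it vanishes on $\partial_\Phi\cE$. We saw that $\cE\cap\Com\cI_w=\partial_\Phi\cE\oplus\mathbb CS_0$. So $f-c\iota$ vanishes on this space for exactly one constant, namely $c=f(S_0)/\iota(S_0)$. By \eqref{iso}, $f-c\iota$ extends to a unique trace. The last claim of (i) is clear. If $f$ is also invariant under $\phi_0$, then $f(S_0)=0$ and $c=0$. Since traces are covariant, this gives (ii). For (iii), note that $\tau(S)=f(D_S)\ge0$.
\end{proof}

With $w(t)=t^{-d}$, Theorems~\ref{functionals} and~\ref{main}(iii) are Theorems* 1 and 2. The positive traces on $\cL_{1,\infty}$ correspond, up to a factor, to Banach limits, \cite{SSUZ}. Hence so do the positive covariant functionals on the bounded operators $H^{-d/2}\to H^{d/2}$.

\begin{corollary}\label{orders}
Let $w(t)=t^{-m}$, and let $\cE$ be $\Psi_w=\Psi^{-m}$ or $\cO_w$. If $0<m<d$, every covariant functional on $\cE$ is zero. If $m>d$, every covariant functional is a multiple of $\Tr$.
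\end{corollary}
\begin{proof}
For $T\in\cI_w$, Weyl's inequality gives $|\lambda_j(T)|=O(j^{-m/d})$. If $m<d$, then \eqref{com} shows that $\Com\cI_w=\cI_w$. If $m>d$, then \eqref{com} and Lidskii's theorem show that $\Com\cI_w$ is the kernel of $\Tr$. Apply Theorem~\ref{functionals}.
\end{proof}

In particular, the residue of classical operators of order $-d$ has no covariant extension to a H\"ormander class of any order greater than $-d$.

For an ideal $\cI$, let $\Psi_\cI$ be the union of the spaces $\Psi_w$ over all weights with $\cI_w\subset\cI$. This is a vector space, since a sum of weights is a weight.

\begin{corollary}\label{ideals}
Let $\cI$ be a non-zero quasi-Banach ideal of compact operators. Restriction is a bijection from the traces on $\cI$ onto the covariant functionals on $\Psi_\cI$.
\end{corollary}
\begin{proof}
Let $0\ne S\in\cI$. Repeating each term of a sequence twice is a bounded operation on the sequence space of $\cI$. So for small $\varepsilon>0$ the series
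\[
t_n:=\sum_{j\ge0}\varepsilon^js_{\lceil n/2^j\rceil}(S)
\]
converges in that space. The sequence $t$ is positive and non-increasing, with $t_n\ge s_n(S)$ and $t_{2n}\ge\varepsilon t_n$. Thus $w(x):=t_{\lfloor x^d\rfloor}$ is a weight, and $S\in\cI_w\subset\cI$.

It follows that $\cI$ is the directed union of the ideals $\cI_w$ it contains. A covariant functional on $\Psi_\cI$ gives a trace on each of them by Theorem~\ref{functionals}. By uniqueness these traces are compatible, and they define the only trace on $\cI$ that extends the functional.
\end{proof}

\subsection{Commutators and congruence}

\begin{corollary}[Wodzicki's theorem for non-classical operators]\label{wodzicki}
For $P\in\Psi^{-d}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{j=1}^n\lambda_j(P)=O(1)$;
\item $P$ is a finite sum of commutators $[D,Q]$, with $D$ a first order differential operator and $Q\in\Psi^{-d}$;
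\item $P$ is a finite sum of commutators $[A,B]$, with $A\in\Psi^{m_1}$, $B\in\Psi^{m_2}$ and $m_1+m_2\le1-d$.
\end{enumerate}
The functionals on $\Psi^{-d}$ that vanish on these operators are the restrictions of the traces on $\cL_{1,\infty}$.
\end{corollary}
\begin{proof}
(i)$\Rightarrow$(ii). Every element of $\Phi\cup\{\phi_0\}$ is a product of time one maps. By Theorem~\ref{main}(iii) and telescoping, $P$ is a sum of terms $\varphi_1\cdot Q-Q$, where $(\varphi_t)$ is a flow and $Q\in\Psi^{-d}$. The generator $D$ of $U_{\varphi_t}$ is a first order differential operator, and
\[
\varphi_1\cdot Q-Q=\Big[D,\int_0^1\varphi_t\cdot Q\,dt\Big].
\]
The integral belongs to $\Psi^{-d}$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). By \eqref{com} it suffices to show that $[A,B]\in\Com\cL_{1,\infty}$. Smoothing operators belong to this space. So, by a partition of unity, we may assume that $A$ and $B$ are supported in one chart, with symbols $a$ and $b$. Modulo $S^{-d-1}_{1,0}$, the symbol of $i[A,B]$ is
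\[
\mathrm{div}_\xi(a\,\nabla_xb)-\mathrm{div}_x(a\,\nabla_\xi b).
\]
Since $a\nabla_xb$ has order $1-d$, the integral of the symbol of $[A,B]$ over $\{|\xi|\le n^{1/d}\}$ is $O(1)$. By \cite[Theorem 6.23]{KLPS}, this integral differs from $(2\pi)^d\sum_{j\le n}\lambda_j([A,B])$ by $O(1)$. Now apply \eqref{com}.

The last statement follows from \eqref{iso}.
\end{proof}

\begin{corollary}[Scissors congruence]\label{scissors}
Suppose $cV\le S\le CV$ and $cV\le T\le CV$ for constants $c,C>0$. Then $S$ and $T$ are congruent iff $S-T\in\Com\cI_w$.
\end{corollary}
\begin{proof}
A move does not change the class modulo $\Com\cI_w$. Conversely, let $S-T\in\Com\cI_w$. By Theorem~\ref{main}(iii),
\[
S-T=\sum_{i=1}^n(R_i-\phi_i\cdot R_i),\qquad R_i\in\cO_w .
\]
Taking real parts makes the $R_i$ self-adjoint, and each is then a difference of two positive elements of $\cO_w$. Since $-(R-\phi\cdot R)=\phi\cdot R-\phi^{-1}\cdot(\phi\cdot R)$, we may assume that $R_i\ge0$ for all $i$.

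Choose an integer $N$ with $\sum_iR_i\le NcV$, and put $S_k:=S+\frac kN(T-S)$ for $0\le k\le N$. Then $S_k\ge cV\ge\sum_iR_i/N$. Moving the pieces $R_i/N$ by the $\phi_i$, one after another, turns $S_k$ into $S_{k+1}$.
\end{proof}

To deduce Theorem* 5, identify the $L_2$ spaces of different metrics by multiplying with the square root of the ratio of the volume densities. This unitary and its inverse are regular. By Lemma~\ref{regular}, the operators $(1-\Delta_{g_i})^{-m/2}$ satisfy the hypothesis of Corollary~\ref{scissors} for $w(t)=t^{-m}$. For $m\ne d$ the space $\Com\cI_w$ was found in the proof of Corollary~\ref{orders}. For $m=d$, Weyl's law with remainder gives the eigenvalue sums as $c_d\,\mathrm{vol}(g_i)\log n+O(1)$ with $c_d>0$, and \eqref{com} applies.

Finally we show that the classes $\cE$ cannot be replaced by the ideal that they generate.

\begin{proposition}\label{whole}
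There is a positive covariant functional on $\cL_{1,\infty}$ that is not a trace.
\end{proposition}
\begin{proof}
Choose $a_j\in[0,1]$ with $a_{j+1}-a_j\to0$, taking each of the values $0$ and $1$ infinitely often. Put $A:=\sum_ja_j\Pi_j$. For any diffeomorphism $\phi$,
\[
[A,U_\phi]=\sum_{l\in\mathbb Z}\sum_j(a_{j+l}-a_j)\,\Pi_{j+l}U_\phi\Pi_j .
\]
Each inner sum is compact, and has norm $O(2^{-|l|})$ by Lemma~\ref{regular}. So $[A,U_\phi]$ is compact. A Dixmier trace $\Tr_\omega$ vanishes on operators with singular values $o(n^{-1})$. Hence the positive functional $f(T):=\Tr_\omega(AT)$ is covariant.

Take positive operators $T_0$ and $T_1$ with non-zero eigenvalues $1/n$, $n\ge1$, supported in $\ker A$ and in $\ker(1-A)$ respectively. By \eqref{com} every trace agrees on them. However $f(T_0)=0$ and $f(T_1)=1$.
\end{proof}

\begin{remark}
The closing remark of \cite{KLPS} asks what possibilities lie in the residues of non-local modulated operators. For linear invariants, Theorem~\ref{main}(i) gives an answer. Every modulated operator differs from a pseudo-differential operator of order $-d$ by a finite sum of terms $S-\phi\cdot S$. So no covariant functional distinguishes the two.
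\end{remark}

\end{document}
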